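\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{cite}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem*{conjecture}{Conjecture A}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Sph}{\mathbb S}
\newcommand{\so}{\mathbf s}
\newcommand{\no}{\mathbf n}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\sgn}{\operatorname{sgn}}

\title{Nonexistence for the prescribed scalar curvature problem\\
at the critical flatness order: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ji and Pu recently disproved a conjecture of Wei and Yan on the equation
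\[
 -\Delta u=K(y)u^{2^*-1},\ \ u>0,\ \ u\in D^{1,2}(\R^N).
\]
For $N\geq4$ they found a positive $K$, maximal exactly on $\{|y|=1\}$ and
flat of order $N-2$ there, for which the solution set is finite.
We give a short proof of their theorem, with an explicit radial $K$ for which
there is no solution at all. A weighted $L^1$ estimate shows that any solution
would lie within a factor $2$ of a single bubble, and one Kazdan--Warner
identity rules this out. Neither the theory of isolated simple blow-up points
nor a genericity argument is needed.
\end{abstract}

\section{Introduction}

Let $N\geq4$ and $2^*=\frac{2N}{N-2}$. This paper concerns the problem
\begin{equation}\label{eq:main}
 \begin{cases}
 -\Delta u=K(y)u^{2^*-1}\ \ \text{in}\ \ \R^N,\\
 u>0,\ \ u\in D^{1,2}(\R^N),
 \end{cases}
\end{equation}
where $K$ is positive and $D^{1,2}(\R^N)$ consists of the functions in
$L^{2^*}(\R^N)$ with gradient in $L^2(\R^N)$. After stereographic projection,
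\eqref{eq:main} asks for a metric conformal to that of the round sphere
$(\Sph^N,g_0)$ whose scalar curvature is a fixed multiple of $K$; see
\cite{KW,CGY,Li95,Li96,SZ,CL} for background.

Wei and Yan \cite{WY} constructed infinitely many solutions of
\eqref{eq:main} when $N\geq5$ and $K$ is radial with
\[
 K(r)=K(r_0)-c_0|r-r_0|^m+O(|r-r_0|^{m+\theta}),\ \
 r_0,c_0,\theta>0,\ \ 2\leq m<N-2.
\]
They expected the shape of the maximum set alone to force this multiplicity.

\begin{conjecture}[Wei--Yan]
If the maximum points of $K$ form a smooth manifold without boundary, of
dimension between $1$ and $N-1$, then \eqref{eq:main} has infinitely many
solutions.
\end{conjecture}

The symmetry assumption was weakened by Peng, Wang and Wei \cite{PWW};
further multiplicity results are surveyed in \cite[Section~1]{JP}.
Ji and Pu \cite[Theorem~1.1]{JP} then showed that Conjecture~A fails at the
flatness order $m=N-2$. They take $K$ close to a constant and deduce the
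compactness of the solution set from Li's blow-up theory \cite{Li95,Li96} and
the Kazdan--Warner identity. Using Fredholm theory, unique continuation and
Sard's theorem, they next perturb $K$ so that all solutions are non-degenerate.
The solution set is then finite, possibly empty.

We prove their theorem in the following stronger form.

\begin{theorem}\label{thm:main}
Let $N\geq4$ and $m=N-2$. There are a positive $K\in C^2(\R^N)$ and $c_0>0$ with
\begin{equation}\label{eq:maxset}
 \max_{\R^N}K=2,\ \ \{y\in\R^N:\,K(y)=2\}=\{|y|=1\},
\end{equation}
and
\begin{equation}\label{eq:expansion}
 K(y)=2-c_0\bigl||y|-1\bigr|^m+O\bigl(\bigl||y|-1\bigr|^{m+1}\bigr)
 \ \ \text{as}\ \ |y|\to1,
\end{equation}
for which the solution set of \eqref{eq:main} is empty, and in particular finite.
\end{theorem}

The coefficient is explicit, and higher orders of flatness require no extra
work. For a real number $m\geq N-2$, an integer $k\geq N$ and $\varepsilon>0$, put
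\begin{equation}\label{eq:K}
 K_\varepsilon(y)=2+\varepsilon f\Bigl(\frac{|y|^2-1}{|y|^2+1}\Bigr),\ \
 f(h)=-\int_0^h s|s|^{m-2}(1-s)^N(1+s)^k\dd s.
\end{equation}
Theorem~\ref{thm:main} is the case $m=N-2$ of the next result.

\begin{theorem}\label{thm:construction}
Let $N\geq4$ and $m\geq N-2$. There are $k\geq N$ and $\varepsilon_*>0$ such
that, for $0<\varepsilon\leq\varepsilon_*$, the function $K=K_\varepsilon$ is
positive and of class $C^2$, \eqref{eq:maxset} and \eqref{eq:expansion} hold
with $c_0=\varepsilon/m$, and \eqref{eq:main} has no solution.
\end{theorem}

\begin{remark}
When $m$ is an even integer, $f$ is a polynomial. Hence in every dimension
$N\geq4$, Conjecture~A fails for a polynomial in the height function of $\Sph^N$.
Our coefficients differ from those in \cite[Theorem~1.2]{JP}, about which we
make no claim.
\end{remark}

The proof has two steps. First we show that, for small $\varepsilon$, every
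solution is within a factor $2$ of one bubble. We linearize at the highest
peak, whose width we call $t$. The nonlinear remainder is nonnegative by
convexity, so testing with the coordinate functions of $\Sph^N$ bounds its
integral, by $C\varepsilon t^{N-2}$. A second peak would contribute at least
$ct^{N-2}$, and is therefore impossible. Second, we use the Kazdan--Warner
identity for the dilations about the point of $\{|y|=1\}$ nearest to the center
of the bubble. For large $k$, the region $|y|>1$ dominates this identity,
whatever the center and width of the bubble are.

\begin{remark}
Several ideas come from earlier work. The choice of a nearly constant
coefficient follows \cite{JP}. Condition \eqref{eq:flat} below is the
second-order part of Li's condition $(*)_{N-2}$ in \cite{Li95}. One-bubble
descriptions like Proposition~\ref{prop:bubble} go back to \cite{CGY,Li95,SZ};
our contribution to that step is the direct proof. Linearizing at a maximum
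point, with the value and gradient of the error normalized to zero, is a device
used by Chen and Lin \cite{CL}. Bianchi and Egnell \cite{BE92,BE93} observed,
for radial solutions, that distant values of $K$ govern concentration at a very
flat point. A-priori estimates were combined with the Kazdan--Warner obstruction
to prove nonexistence in \cite{HL,MM,GLM}. No result of these papers is used
below. Apart from standard elliptic theory, we rely only on the classical
Liouville theorem stated in Lemma~\ref{lem:cgs}.
\end{remark}

Section~2 collects the properties of $K_\varepsilon$ and some standard facts.
The two steps are carried out in Sections~3 and~4.

\section{Preliminaries}

We write $p=2^*-1$, and $c,C$ stand for positive constants whose values may vary.
Points of $\Sph^N\subset\R^{N+1}$ are denoted by $x=(x',x_{N+1})$. Let
\[
 \Pi(y)=\Bigl(\frac{2y}{1+|y|^2},\frac{|y|^2-1}{|y|^2+1}\Bigr),\ \
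 \so=\Pi(0),\ \ \no=-\so
\]
be the inverse stereographic projection and the two poles. Then
$K_\varepsilon=2+\varepsilon F\circ\Pi$, where $F(x)=f(x_{N+1})$.
The integer $k\geq N$ is arbitrary but fixed until Section~4.

\begin{lemma}\label{lem:K}
For small $\varepsilon>0$, the function $K_\varepsilon$ is positive and of class
$C^2$, and satisfies \eqref{eq:maxset} and \eqref{eq:expansion} with
$c_0=\varepsilon/m$. Moreover $F\in C^2(\Sph^N)$, the function
$d=|\nabla F|^{1/(N-3)}$ is Lipschitz, and
\begin{equation}\label{eq:flat}
 |\nabla^2F|\leq Cd^{N-4}\ \ \text{on}\ \ \Sph^N,
\end{equation}
where $d^0=1$.
\end{lemma}

\begin{proof}
Since $m\geq2$, we have $f\in C^2([-1,1])$. Also $f(h)<0$ for $h\neq0$,
$f(h)=-|h|^m/m+O(|h|^{m+1})$, and $\frac{r^2-1}{r^2+1}=r-1+O((r-1)^2)$.
This gives the assertions on $K_\varepsilon$.

Put $h=x_{N+1}$ and $\delta=|h|\sqrt{1-h^2}$. Recall that
$|\nabla h|^2=1-h^2$ and $\nabla^2h=-hg_0$. As $m-1\geq N-3$ and $k\geq N$, we
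have $|\nabla F|\leq C\delta^{N-3}$, that is, $d\leq C\delta$. Where $\delta\neq0$,
\[
 \frac{f''}{f'}=\frac{m-1}{h}-\frac N{1-h}+\frac k{1+h},
 \ \ \text{so}\ \
 |\nabla^2F|\leq C\frac{|f'(h)|}{|h|}=C\frac{d^{N-3}}{\delta}\leq Cd^{N-4}.
\]
By continuity \eqref{eq:flat} holds everywhere. Finally, $d$ is continuous and
$|\nabla d|\leq d^{4-N}|\nabla^2F|\leq C$ where $d>0$, so $d$ is Lipschitz.
\end{proof}

The bubbles are the functions
\[
 U_{\xi,\tau}(y)=\Bigl(\frac{2\tau}{\tau^2+|y-\xi|^2}\Bigr)^{(N-2)/2},\ \
 \xi\in\R^N,\ \ \tau>0,
\]
and we put $U=U_{0,1}$.

\begin{lemma}[Caffarelli--Gidas--Spruck \cite{CGS}]\label{lem:cgs}
The positive $C^2$ solutions of $-\Delta V=\frac{N(N-2)}4V^p$ in $\R^N$ are
exactly the functions $U_{\xi,\tau}$.
\end{lemma}

We normalize the conformal Laplacian of $\Sph^N$ as
$L=1-\frac4{N(N-2)}\Delta_{g_0}$. Its Green function is
$c_N|x-\bar x|^{2-N}$, and the kernel of $L-p$ is
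$\mathcal H=\operatorname{span}\{x_1,\ldots,x_{N+1}\}$.
For a conformal diffeomorphism $\psi$ of $\Sph^N$ with stretching factor
$|\psi'|$, set $w_\psi=|\psi'|^{(N-2)/2}\,w\circ\psi$. Conformal covariance reads
\begin{equation}\label{eq:covariance}
 -\Delta\bigl(U\cdot(w\circ\Pi)\bigr)=\tfrac{N(N-2)}4U^p\,(Lw)\circ\Pi,\ \
 L(w_\psi)=|\psi'|^{(N+2)/2}(Lw)\circ\psi.
\end{equation}
Conformal maps permute the bubbles: for each $\psi$ there are $\xi,\tau$ such that
\begin{equation}\label{eq:permute}
 U\cdot(w\circ\Pi)=U_{\xi,\tau}\cdot(w_\psi\circ\psi^{-1}\circ\Pi)
 \ \ \text{for all}\ \ w.
\end{equation}

The last lemma of this section contains the usual regularity statement and the
identity of Pohozaev and Kazdan--Warner \cite{KW}.

\begin{lemma}\label{lem:kw}
Let $u$ solve \eqref{eq:main} with $K=K_\varepsilon>0$. Then
$u=\bigl(\frac{N(N-2)}4\bigr)^{1/(p-1)}U\cdot(w\circ\Pi)$, where
$w\in C^2(\Sph^N)$ is positive and $Lw=(2+\varepsilon F)w^p$. Moreover,
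\begin{equation}\label{eq:kw}
 \int_{\R^N}\bigl((y-e)\cdot\nabla K_\varepsilon\bigr)u^{2^*}\dd y=0
 \ \ \text{for all}\ \ e\in\R^N.
\end{equation}
\end{lemma}

\begin{proof}
The correspondence $u\leftrightarrow w$ identifies $D^{1,2}(\R^N)$ with
$H^1(\Sph^N)$, and $w$ is a weak solution by \eqref{eq:covariance}. An $H^1$
solution of a linear Schr\"odinger equation with potential in $L^{N/2}$ is
integrable to every finite power \cite{BK}. Elliptic regularity and the strong
maximum principle then give $w\in C^2$ and $w>0$. In particular
$u=O(|y|^{2-N})$ and $\nabla u=O(|y|^{1-N})$ at infinity. Now test
\eqref{eq:main} with $(y-e)\cdot\nabla u+\frac{N-2}2u$ on $\{|y|<r\}$. The
boundary terms are $O(r^{2-N})$, and \eqref{eq:kw} follows as $r\to\infty$.
\end{proof}

\section{A-priori estimates}

In this section, integrals without a domain are taken over $\Sph^N$. We use the norm
\[
 \|\phi\|=\int|\phi|\,\omega,\ \ \omega(x)=\Bigl(\frac2{|x-\so|}\Bigr)^{N-1}.
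\]
The weight is integrable, $\omega\geq1$, and $\omega(\no)=1$.

\begin{lemma}\label{lem:linear}
If $\phi\in C^2(\Sph^N)$, $\phi(\so)=0$ and $\nabla\phi(\so)=0$, then
$\|\phi\|\leq C\|(L-p)\phi\|$, where $C=C(N)$.
\end{lemma}

\begin{proof}
Let $g=(L-p)\phi$ and write $\phi=a\cdot x+\chi$, with $a\in\R^{N+1}$ and
$\chi\perp\mathcal H$ in $L^2$. Let $\zeta\perp\mathcal H$ solve
$(L-p)\zeta=\sgn\chi$ modulo $\mathcal H$. Elliptic estimates give
$|\zeta|\leq C$, so $\int|\chi|=\int g\zeta\leq C\|g\|$. Next,
\begin{equation}\label{eq:green}
 \chi(x)=c_N\int|x-\bar x|^{2-N}(g+p\chi)(\bar x)\dd\bar x.
\end{equation}
For $N\geq4$ we have
$\int|x-\bar x|^{2-N}\omega(x)\dd x\leq C|\bar x-\so|^{3-N}
\leq C|\bar x-\so|^2\omega(\bar x)$.
Treating a small neighborhood of $\so$ separately, we get
\[
 \|\chi\|\leq C\|g\|+C\int|x-\so|^2|\chi|\,\omega
 \leq C\|g\|+\tfrac12\|\chi\|+C\int|\chi|.
\]
Thus $\|\chi\|\leq C\|g\|$. By the conditions at $\so$, and by \eqref{eq:green}
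and its derivative,
\[
 |a|\leq|\chi(\so)|+|\nabla\chi(\so)|\leq C\|g+p\chi\|\leq C\|g\|.\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:bubble}
For small $\varepsilon>0$, every solution $u$ of \eqref{eq:main} with
$K=K_\varepsilon$ satisfies
\begin{equation}\label{eq:bubble}
 \tfrac12AU_{\xi,\tau}\leq u\leq2AU_{\xi,\tau}\ \ \text{in}\ \ \R^N
\end{equation}
for some $A,\tau>0$ and $\xi\in\R^N$ depending on $u$.
\end{proposition}

\begin{proof}
Take any sequence of solutions with $\varepsilon\to0$, and let $w$ be the
corresponding functions from Lemma~\ref{lem:kw}. It suffices to prove
\eqref{eq:bubble} along a subsequence. We omit the index; all constants are
independent of it.

\smallskip
\noindent\textit{Step 1: Rescaling at the highest peak.}
Rotate $w$ and $F$ together so that $w$ is maximal at $\so$. This changes
neither $\|F\|_{C^2}$, nor \eqref{eq:flat}, nor the Lipschitz constant of $d$,
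and nothing else about $F$ will be used. After multiplying $w$ by a constant,
we have
\[
 Lw=\bigl(1+\varepsilon'(F-F(\so))\bigr)w^p,\ \
 \varepsilon'=\frac{\varepsilon}{2+\varepsilon F(\so)}.
\]
At $\so$ this gives $w\leq Lw=w^p$. Hence $w(\so)=t^{-(N-2)/2}$ with
$0<t\leq1$. Define $\psi$ by $\psi(\Pi(z))=\Pi(tz)$, so that
$|\psi'|(\Pi(z))=\frac{t(1+|z|^2)}{1+t^2|z|^2}\leq\frac1t$. Then $v=w_\psi$ satisfies
\begin{equation}\label{eq:v}
 Lv=(1+q)v^p,\ \ v(\so)=1,\ \ \nabla v(\so)=0,\ \ 0<v\leq t^{2-N},
\end{equation}
where $q=\varepsilon'(F\circ\psi-F(\so))$ and $|q|\leq C\varepsilon$. The function
\[
 V(z)=U(z)\,v(\Pi(z))=t^{(N-2)/2}U(tz)\,w(\Pi(tz))
\]
solves $-\Delta V=\frac{N(N-2)}4(1+q\circ\Pi)V^p$, and $0<V\leq V(0)=U(0)$.
By elliptic estimates, a subsequence converges in $C^1_{\rm loc}(\R^N)$.
The limit is positive by the strong maximum principle, so it is a bubble by
Lemma~\ref{lem:cgs}. Its maximum is $U(0)$, attained at $0$, so it is $U$. Thus
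\begin{equation}\label{eq:local}
 v\to1\ \ \text{locally uniformly in}\ \ \Sph^N\setminus\{\no\}.
\end{equation}
By \eqref{eq:permute}, it remains to show that this convergence is uniform on $\Sph^N$.

\smallskip
\noindent\textit{Step 2: Testing with the coordinate functions.}
Set
\[
 \phi=v-1,\ \ R=v^p-1-p\phi,\ \ \rho=\|R\|,\ \ \eta=\|q\|.
\]
By convexity $R\geq0$. Equation \eqref{eq:v} becomes
\begin{equation}\label{eq:phi}
 (L-p)\phi=R+q+q(p\phi+R).
\end{equation}
The last term has norm at most $C\varepsilon(\|\phi\|+\rho)$, so
Lemma~\ref{lem:linear} yields $\|\phi\|\leq C(\rho+\eta)$.
Multiply \eqref{eq:phi} by the vector $x$ and integrate. The left side
vanishes, and therefore
\[
 \int Rx+\int qx=o(1)(\rho+\eta).
\]
Given $\delta>0$, choose a neighborhood of $\no$ in which
$|x/\omega-\no|\leq\delta$. Outside it, $|x/\omega-\no|\leq2$, and
$R\leq C\phi^2\leq o(1)|\phi|$ by \eqref{eq:local}. Since $R\geq0$,
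\[
 \Bigl|\int Rx-\rho\,\no\Bigr|
 =\Bigl|\int R\,\omega\Bigl(\frac x\omega-\no\Bigr)\Bigr|
 \leq\delta\rho+o(1)\|\phi\|.
\]
As $\delta$ is arbitrary, $\rho\,\no+\int qx=o(1)(\rho+\eta)$.
The last component of this relation gives $\rho\leq\eta+o(1)(\rho+\eta)$.
Using this in the first $N$ components, we find that eventually
\begin{equation}\label{eq:balance}
 \rho\leq2\eta,\ \ \int qx'=o(1)\eta.
\end{equation}

\smallskip
\noindent\textit{Step 3: The use of flatness.}
Let $G=F\circ\Pi$ and $d_0=d(\so)$, so that $|\nabla G(0)|=2d_0^{N-3}$.
The first and second derivatives of $\Pi$ are bounded, so by Lemma~\ref{lem:K},
\[
 |D^2G(y)|\leq Cd(\Pi(y))^{N-4}\leq C(d_0+|y|)^{N-4},\ \ y\in\R^N.
\]
Taylor's formula gives, for all $z\in\R^N$,
\[
 q(\Pi(z))=\varepsilon't\,\nabla G(0)\cdot z
 +O\bigl(\varepsilon t^2(d_0+t)^{N-4}(1+|z|)^{N-2}\bigr).
\]
In the coordinate $z$, the volume element is $2^N(1+|z|^2)^{-N}\dd z$, so
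$(1+|z|)^{N-2}$ has finite norm $\|\cdot\|$. Also $x'=2z/(1+|z|^2)$, so
$\int(b\cdot z)x'=c\,b$ for all $b\in\R^N$, with $c=c(N)>0$. Hence
\[
 \eta\leq C\varepsilon t(d_0+t)^{N-3},\ \
 \Bigl|\int qx'\Bigr|\geq c\varepsilon td_0^{N-3}-C\varepsilon t^2(d_0+t)^{N-4}.
\]
Inserting these bounds in \eqref{eq:balance}, we obtain
\[
 d_0^{N-3}\leq Ct(d_0+t)^{N-4}+o(1)(d_0+t)^{N-3}.
\]
This is impossible along a subsequence with $d_0/t\to\infty$. So
$d_0\leq Ct$, and
\begin{equation}\label{eq:small}
 \rho\leq2\eta\leq C\varepsilon t^{N-2}.
\end{equation}

\smallskip
\noindent\textit{Step 4: There is no second peak.}
Let $M=\max v\geq1$ and $r=M^{-2/(N-2)}\leq1$. Since
$|\Delta_{g_0}v|\leq CM^p=CM/r^2$, the interior gradient estimate on balls of
radius $r$ gives $|\nabla v|\leq CM/r$ on $\Sph^N$.
Suppose that $M\geq2$. Then $v\geq\frac34M\geq\frac32$ on a ball of radius $cr$,
and on this ball $R\geq cv^p$. By the upper bound in \eqref{eq:v},
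\[
 \rho\geq cM^pr^N=\frac cM\geq ct^{N-2}.
\]
For small $\varepsilon$ this contradicts \eqref{eq:small}. Hence $M<2$ and
$|\nabla v|\leq C$. Together with \eqref{eq:local}, this shows that $v\to1$
uniformly on $\Sph^N$.
\end{proof}

\section{Proof of Theorem~\ref{thm:construction}}

We now choose $k$ so that no function satisfying \eqref{eq:bubble} can satisfy
\eqref{eq:kw}. For a unit vector $e$, let
\[
 g_e(y)=\varepsilon^{-1}(y-e)\cdot\nabla K_\varepsilon(y),\ \
 g_e^\pm=\max\{\pm g_e,0\}.
\]
These functions are bounded and do not depend on $\varepsilon$.

\begin{lemma}\label{lem:sign}
There is $k=k(N,m)\geq N$ such that
\[
 \int_{\R^N}g_e^-U_{\xi,\tau}^{2^*}\dd y
 >4^{2^*}\int_{\R^N}g_e^+U_{\xi,\tau}^{2^*}\dd y
\]
whenever $\tau>0$, $|e|=1$ and $\xi=|\xi|e$.
\end{lemma}

\begin{proof}
In this proof $C$ depends only on $N$ and $m$. Write $y=r\theta$ with
$|\theta|=1$, and put $\sigma=1-e\cdot\theta=\frac12|\theta-e|^2\in[0,2]$.
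By \eqref{eq:K},
\[
 g_e=\sgn(1-r)\,(r-1+\sigma)\,b_k(r),\ \
 b_k(r)=\Bigl|\frac{r^2-1}{r^2+1}\Bigr|^{m-1}\frac{2^{N+2}r}{(1+r^2)^{N+2}}
 \Bigl(\frac{2r^2}{1+r^2}\Bigr)^k.
\]
We may replace $U_{\xi,\tau}^{2^*}$ by its constant multiple
\[
 W(y)=\Bigl(\frac{1+\tau^2+|\xi|^2}{\tau^2+|y-\xi|^2}\Bigr)^N.
\]

Since $|y-\xi|^2\leq(1+r^2)(1+|\xi|^2)$, we have $W\geq(1+r^2)^{-N}$. Therefore
\begin{equation}\label{eq:negative}
 \int_{\R^N}g_e^-W\dd y\geq\int_{\{r>1\}}\frac{(r-1)b_k(r)}{(1+r^2)^N}\dd y.
\end{equation}
The right side is independent of $\xi,\tau,e$. It tends to $\infty$ with $k$ by
monotone convergence, because $2r^2>1+r^2$ for $r>1$.

The function $g_e^+$ vanishes unless $0<1-r<\sigma$. In that region, since $k\geq N$,
\[
 g_e^+\leq\sigma b_k(r)\leq C\sigma r^{2N}(1-r)^{m-1}.
\]
There we also have $|\xi|^2\leq2+2|y-\xi|^2$ and
\[
 |y-\xi|^2=(r-|\xi|)^2+2\sigma r|\xi|\geq\frac\sigma2(r+|\xi|)^2
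 \geq\frac{\sigma r^2}2,
\]
so that $W\leq(2+3|y-\xi|^{-2})^N\leq C(\sigma r^2)^{-N}$.
Integrating first in $r$ and using $m\geq N-2$, we get
\begin{equation}\label{eq:positive}
 \int_{\R^N}g_e^+W\dd y\leq C\int_{\Sph^{N-1}}\sigma^{m+1-N}\dd\theta
 \leq C\int_{\Sph^{N-1}}\frac{\mathrm d\theta}{|\theta-e|^2}\leq C,
\end{equation}
where the last integral converges because $N-1\geq3$.
The lemma follows from \eqref{eq:negative} and \eqref{eq:positive} for large $k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:construction}]
Fix $k$ as in Lemma~\ref{lem:sign}. Then choose $\varepsilon_*>0$ so that
Lemma~\ref{lem:K} and Proposition~\ref{prop:bubble} apply for
$0<\varepsilon\leq\varepsilon_*$. By Lemma~\ref{lem:K}, $K_\varepsilon$ is
positive, of class $C^2$, and satisfies \eqref{eq:maxset} and
\eqref{eq:expansion} with $c_0=\varepsilon/m$.

Suppose that $u$ solves \eqref{eq:main} with $K=K_\varepsilon$. Take $A,\xi,\tau$
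from \eqref{eq:bubble} and a unit vector $e$ with $\xi=|\xi|e$.
By \eqref{eq:kw} and Lemma~\ref{lem:sign},
\[
 0=\int_{\R^N}g_eu^{2^*}\dd y
 \leq\Bigl(\frac A2\Bigr)^{2^*}
 \Bigl(4^{2^*}\int_{\R^N}g_e^+U_{\xi,\tau}^{2^*}\dd y
 -\int_{\R^N}g_e^-U_{\xi,\tau}^{2^*}\dd y\Bigr)<0.
\]
This contradiction proves Theorem~\ref{thm:construction}, and with it
Theorem~\ref{thm:main}.
\end{proof}

\end{document}
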